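\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[2]{\lceil #1\rceil_{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Steady self-propulsion at any velocity from an arbitrarily small boundary patch in a Navier-Stokes liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body $\mathcal S\subset\R^3$ is surrounded by an unbounded Navier-Stokes liquid, which adheres to it except on a small open patch $\Gamma$ of its boundary. We ask whether a velocity prescribed on $\Gamma$ can sustain a steady self-propelled motion with a given rigid velocity $V(x)=\xi+\omega\times x$. This was known for small $\xi$ and $\omega$. We prove it for all $\xi$ and $\omega$, with a control that is both localized and tangential, as soon as the Gaussian curvature does not vanish identically on $\Gamma$. If blowing and suction with zero net flux are allowed, any patch that is not flat suffices. The liquid can moreover be kept as close to rest as we wish outside any neighbourhood of the body. The main step is a steady counterpart, for large data and no-slip walls, of the approximate controllability property conjectured by J.-L. Lions: the effect of a compactly supported force can be reproduced, to any accuracy, by a force acting in an arbitrarily small ball.
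\end{abstract}

\tableofcontents

\section{Introduction}

Let a rigid body $\mathcal S$ swim through a viscous incompressible liquid that fills the rest of space. No external force or torque acts on the body and its shape does not change, so it can advance only by imposing a velocity $v_*$ on the liquid at its surface. A vehicle does this through a propulsor that covers a small part of the hull. The liquid adheres to the remaining part.

Seen from the body, a steady motion of this kind is a solution of
\begin{gather}
-\div\sigma(v,p)+(v-V)\cdot\nabla v+\omega\times v=0,\qquad \div v=0\quad\text{in }\Omega,\label{e1}\\
v=V+v_*\quad\text{on }\partial\Omega,\qquad \lim_{|x|\to\infty}v(x)=0,\label{e2}\\
m\,\xi\times\omega+\int_{\partial\Omega}\big[-\sigma(v,p)n+(v_*\cdot n)(v+\omega\times x)\big]\,d\gamma=0,\label{e3}\\
(I\omega)\times\omega+\int_{\partial\Omega}x\times\big[-\sigma(v,p)n+(v_*\cdot n)(v+\omega\times x)\big]\,d\gamma=0.\label{e4}
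\end{gather}
Here $\mathcal S$ is the closure of a bounded domain with connected $C^\infty$ boundary, $\Omega=\R^3\setminus\mathcal S$, and $n$ is the unit normal pointing out of $\Omega$. The velocity of the body is $V(x)=\xi+\omega\times x$. The stress is $\sigma(v,p)=2D(v)-p\,\mathbb I_3$, where $D(v)$ is the symmetric gradient. The viscosity and both densities equal $1$, the centre of mass is the origin, $m=|\mathcal S|$ and $I=\int_{\mathcal S}(|x|^2\mathbb I_3-x\otimes x)\,dx$. With this normalization, $|\xi|$ and $|\omega|$ play the role of Reynolds numbers.

The control problem consists in finding $v_*$ when $V$ is given. It goes back to Galdi \cite{Ga97,Ga99}, and we use the formulation of Hishida, Silvestre and Takahashi \cite{HST1,HST2}. They solved it in \cite{HST1} for small $\xi$ and $\omega$, with controls that are either supported in an open set $\Gamma\subset\partial\Omega$ or tangential. In \cite{HST2} they minimized the drag over these two classes, again for small data. The direct problem, in which $v_*$ is given and $V$ is unknown, has recently been studied by Ne\v casov\'a, Roy and Silvestre \cite{NRS1,NRS2}. The second of these papers allows large $v_*$ with small flux, but does not tell which velocities $V$ occur.

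Our aim is to solve the localized control problem without any smallness assumption. The main result is Theorem \ref{main}. If the Gaussian curvature is nonzero at some point of $\Gamma$, then \emph{for every $\xi,\omega\in\R^3$ the system \eqref{e1}--\eqref{e4} has a smooth solution with $\supp v_*\subset\Gamma$ and $v_*\cdot n=0$}. On a body with analytic boundary this covers every patch. The same conclusion holds on every patch of every smooth body when $\omega=0$. If we ask for zero net flux instead of $v_*\cdot n=0$, the only case left open is that of a flat patch with $\omega\neq0$ and $\omega\cdot\xi=0$. In all the cases treated, $v$ can be made arbitrarily small outside any neighbourhood of $\mathcal S$, so that the body leaves almost no wake.

We deduce this from Theorem \ref{lions}, a nonlinear Runge theorem. It says that a steady flow of any size, driven by a force in a connected open set $\mathcal U\Subset\Omega$, can be approximated outside $\mathcal U$ by steady flows that have the same boundary values and are driven from any prescribed ball in $\mathcal U$. For the evolution equations in bounded domains, global controllability with no-slip walls is a problem of J.-L. Lions, whose solution has just been given in the preprints \cite{HLZ,LLWZ}. Those proofs act during short times and use fast oscillations in time, and neither device is available for steady flows. For Runge approximation of the linear unsteady Stokes system we refer to \cite{HS}.

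The main difficulty is that linear Runge approximation produces enormous velocities between the control and the target, where the convective term cannot be treated as a perturbation. We therefore perturb a large potential flow, as in Coron's return method \cite{Co}. We take a toroidal harmonic of high order $k$, which is exponentially small outside a solid torus and exponentially large inside it. It draws the vorticity towards the core of the torus and compresses it into thin sheets. We prove sharp pointwise bounds on these sheets, which show that the velocity they induce is bounded uniformly in $k$. This allows us to move a force from the torus to its core, over a distance that does not depend on the size of the flow, and to iterate as in Runge's pole pushing. We also use steady streaming \cite{Ri} twice, with oscillations in space only. The first use removes the component of the vorticity that the potential flow cannot absorb. The second makes the control tangential and adjusts the torque. Streaming by oscillations in time, split into small pieces so that Hardy's inequality applies, is used in \cite{LLWZ}.

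The paper is organized as follows. Section \ref{sec2} contains the notation and a perturbation theory around large exterior flows. In Section \ref{sec3} we estimate the problem linearized at the toroidal harmonic. Section \ref{sec4} proves the Runge theorem. In Section \ref{sec5} we construct boundary layers with a prescribed flux, and in Section \ref{sec6} we solve the control problem.

\section{Notation and auxiliary results}\label{sec2}

The vectors $\xi$ and $\omega$ are fixed throughout. We write $B_R=\{|x|<R\}$, $\langle j\rangle=1+|j|$, and $a\asymp b$ if $C^{-1}b\le a\le Cb$. The weak Lebesgue spaces are denoted by $L^{q,\infty}$, and
\[
\|v\|_{*,G}=\|\nabla v\|_{L^2(G)}+\|v\|_{L^{3,\infty}(G)},\qquad
\tau(v)=\lim_{R\to\infty}\|v\|_{L^{3,\infty}(\R^3\setminus B_R)} .
\]
Solenoidal fields are always cut off with the help of the Bogovskii operator \cite[Section III.3]{G}, so that they remain solenoidal.

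A \emph{torus} is the open solid obtained by rotating a disc about a coplanar axis that does not meet its closure. Its azimuthal unit vector is $e_\theta$. In this section $G$ is either $\Omega$, or $\Omega\setminus\overline H$ for a torus $H\Subset\Omega$. We set $\Sigma=\emptyset$ in the first case and $\Sigma=\partial H$ in the second. A \emph{flow in $G$ with force $f$} is a solution of
\begin{equation}\label{NS}
-\Delta v+\nabla p+(v-V)\cdot\nabla v+\omega\times v=f,\qquad\div v=0,
\end{equation}
which is smooth in $\overline G$, satisfies $\|v\|_{*,G}<\infty$, and has zero flux through each component of $\partial G$. The force is always smooth with bounded support. A flow belongs to $L^4\cap L^6$. It also tends to zero at infinity: in the inertial frame it solves the evolution equations and is small in $L^\infty_t(L^6_x\cap W^{1,2}_x)$ on distant unit cylinders, so Serrin's interior estimate \cite{Se} applies.

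\subsection{Force and torque}

Let $Z=a+e\times x$ be a rigid field. Then
\[
[V,Z]:=V\cdot\nabla Z-\omega\times Z=e\times\xi-\omega\times a+(e\times\omega)\times x .
\]
Take $R$ so large that $B_{R/2}$ contains $\R^3\setminus G$ and the supports of all forces under consideration. Let $\psi_Z\in C_0^\infty(\R^3)$ be solenoidal and equal to $Z$ in $B_R$, and put
\[
\mathfrak a(v,\psi)=\int_G 2D(v):D(\psi)-(v\cdot\nabla\psi)\cdot v+(V\cdot\nabla\psi-\omega\times\psi)\cdot v\,dx .
\]
For $G=\Omega$ and $v_*=v-V$ on $\partial\Omega$, define
\begin{equation}\label{defN}
\mathcal N(v)Z=\int_{\partial\Omega}(v_*\cdot n)(\omega\times x)\cdot Z\,d\gamma-\mathfrak a(v,\psi_Z)-\int_{\mathcal S}V\cdot[V,Z]\,dx .
\end{equation}
The last term, with its sign, equals $m(\xi\times\omega)\cdot a+((I\omega)\times\omega)\cdot e$. Testing \eqref{e1} with $\psi_Z$, we see that a flow without force satisfies \eqref{e3}--\eqref{e4} if and only if $\mathcal N(v)=0$.

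Let $\mathcal R_0$ be the space of rigid fields with $e\times\omega=0$. For $Z\in\mathcal R_0$ the field $[V,Z]$ is constant. We choose $\pi_Z\in C_0^\infty(\R^3)$ with $\nabla\pi_Z=[V,Z]$ in $B_R$, and set
\[
\mathcal F(v)Z=\mathfrak a(v,\psi_Z)-\int_G v\cdot\nabla\pi_Z\,dx .
\]
The total integrand vanishes in $B_R$, so $\mathcal F(v)$ depends only on the far field. If $v$ is a flow, $\mathcal F(v)$ does not depend on $R$, $\psi_Z$ or $\pi_Z$. The divergence theorem gives
\begin{equation}\label{NF}
\mathcal N(v)Z=-\mathcal F(v)Z+\int_{\partial\Omega}(v_*\cdot n)\big[(\omega\times x)\cdot Z-\pi_Z\big]\,d\gamma\qquad(Z\in\mathcal R_0).
\end{equation}
The position of the centre of mass matters only for the interpretation of $\mathcal N$. The other results of Sections \ref{sec2}--\ref{sec4} hold in any smooth exterior domain with connected boundary.

\subsection{Linearization at a flow}

Let $\mathcal T$ be the space of solenoidal $\psi\in W^{1,2}(G)$ with bounded support such that $\psi=0$ on $\partial\Omega$ and $\psi\cdot n=\psi\cdot e_\theta=0$ on $\Sigma$. For $\psi\in\mathcal T$ put
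\[
\langle\mathcal M(v),\psi\rangle=\int_G\curl v\cdot\curl\psi+\big((v-V)\cdot\nabla v+\omega\times v\big)\cdot\psi\,dx .
\]
A flow with force $f$ satisfies
\begin{equation}\label{nat}
\langle\mathcal M(v)-f,\psi\rangle=\int_\Sigma(\curl v\times n)\cdot\psi\,d\gamma .
\end{equation}
Thus $\mathcal M(v)=f$ is the weak form of \eqref{NS} with the natural condition $\curl v\cdot e_\theta=0$ on $\Sigma$. Together with prescribed values of $v\cdot n$ and $v\cdot e_\theta$, this condition is complementing for the Stokes system, by the energy identity in a half-space. Hence the usual regularity results and Schauder estimates hold \cite{ADN}.

Let $\mathcal Y$ be the space of functionals $\psi\mapsto\int_GF:\nabla\psi$ on $\mathcal T$ with $F\in L^2\cap L^{3/2,\infty}$, with the quotient norm. We call a functional \emph{local} if it is bounded by a multiple of the norm of $W^{1,2}(G\cap B_{R'})$ for some $R'$. Local functionals belong to $\mathcal Y$ by the Poincar\'e inequality. Set
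\[
\langle\mathcal A_0z,\psi\rangle=\int_G\nabla z:\nabla\psi+\tfrac12(V\cdot\nabla\psi)\cdot z-\tfrac12(V\cdot\nabla z)\cdot\psi+(\omega\times z)\cdot\psi\,dx .
\]
Let $\overline{\mathcal T}$ be the completion of $\mathcal T$ for the Dirichlet norm, and let $\mathcal X$ be the Banach space of all $z\in\overline{\mathcal T}$ with $\|z\|_{*,G}+\|\mathcal A_0z\|_{\mathcal Y}<\infty$.

\begin{lemma}\label{Lright}
The operator $\mathcal A_0:\mathcal X\to\mathcal Y$ has a bounded linear right inverse.
\end{lemma}

\begin{proof}
Consider first the system
\begin{equation}\label{whole}
-\Delta z+\nabla p-V\cdot\nabla z+\omega\times z=\div F,\qquad \div z=0\quad\text{in }\R^3 .
\end{equation}
Duhamel's formula in the inertial frame gives the solution $z=\int_0^\infty e^{t\Delta}\mathbb P\div F_t\,dt$, where $\mathbb P$ is the Leray projection and $F_t$ is a rigidly displaced copy of $F$. Tempered solutions are unique up to polynomials \cite[Section 3]{HST2}. The Plancherel and Schwarz inequalities give $\|\nabla z\|_{L^2}\le C\|F\|_{L^2}$. Yamazaki's inequality \cite{Ya} bounds the $L^{3,\infty}$ norm of such an integral by $C\sup_t\|F_t\|_{L^{3/2,\infty}}$. Hence $\|z\|_{*,\R^3}\le C\|F\|_{L^2\cap L^{3/2,\infty}}$.

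Since $\langle\mathcal A_0\psi,\psi\rangle=\|\nabla\psi\|_{L^2}^2$ on $\mathcal T$, the Galerkin method solves $\mathcal A_0z=y$ in $\overline{\mathcal T}$. The solution of least norm is linear in $y$ and satisfies $\|\nabla z\|_{L^2}\le\|y\|_{\mathcal Y}$. Cutting it off near $\partial G$, we obtain a solution of \eqref{whole} with an additional compactly supported force in $W^{-1,2}$. This force is the divergence of the gradient of its Newtonian potential, and that gradient lies in $L^2\cap L^{3/2,\infty}$. The bound in $L^{3,\infty}$ follows.
\end{proof}

Let $v$ be a flow in $G$. Integration by parts shows that $z\mapsto\mathcal M(v+z)-\mathcal M(v)$ is a continuous quadratic map from $\mathcal X$ to $\mathcal Y$. With $v^R=v\mathbf 1_{\{|x|>R\}}$, its derivative at $0$ is
\[
\mathcal A=\mathcal A_1+\mathcal K,\qquad \mathcal A_1z=\mathcal A_0z+\div(v^R\otimes z+z\otimes v^R).
\]
The operator $\mathcal K$ consists of lower order terms in $G\cap B_R$ and of integrals over $\Sigma$ without derivatives. It is compact and its values are local. By Lemma \ref{Lright} there is $\tau_0(G)>0$ such that, if $\tau(v)<\tau_0(G)$ and $R$ is large, then $\mathcal A_1$ has a right inverse $S_1$ with
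\begin{equation}\label{S1}
\|S_1\|\le C(G)\quad\text{independently of }v,
\end{equation}
and the corresponding operator in $\R^3$ is invertible.

\begin{lemma}\label{Lonto}
Let $v$ be a flow in $G$ with $\tau(v)<\tau_0(G)$.
\begin{enumerate}
\item For each ball $B\Subset G$ there is a finite-dimensional space $\mathcal C\subset C_0^\infty(B)$ such that $(z,g)\mapsto(\mathcal Az-g,\mathcal F'(v)z)$ maps $\mathcal X\times\mathcal C$ onto $\mathcal Y\times\mathcal R_0^*$.
\item Let $G=\Omega$ and let $\Gamma_1\subset\partial\Omega$ be an open disc. The same holds for $(z,g)\mapsto(\mathcal A(z+g),\mathcal F'(v)z)$, with a finite-dimensional space $\mathcal C$ of smooth solenoidal fields supported in $\overline\Omega\cap B_R$ whose traces are supported in $\Gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=0$ the range is closed and has finite codimension. It therefore suffices to show that a pair $(\Psi,Z)\in\mathcal Y^*\times\mathcal R_0$ vanishes if it annihilates the images of all $z$ and all admissible $g$. By reflexivity, $\Psi$ acts on local functionals as evaluation at a solenoidal field $\psi\in W^{1,2}_{loc}(\overline G)$ with the boundary conditions of $\mathcal T$. In $G\cap B_R$ it satisfies
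\begin{equation}\label{adj}
-\Delta\psi+\nabla\pi-(v-V)\cdot\nabla\psi+(\nabla v)^\top\psi-\omega\times\psi=0 .
\end{equation}
In the first case $\psi=0$ in $B$. In the second, $\psi$ and its normal stress vanish on $\Gamma_1$ after a constant is added to $\pi$, so $\psi$ extends by zero across $\Gamma_1$ as a solution. The pair $\Phi=(\psi,\curl\psi)$ satisfies $|\Delta\Phi|\le C(|\Phi|+|\nabla\Phi|)$ locally. Unique continuation for this inequality \cite{Ar} gives $\psi=0$ in $G\cap B_R$.

Suppose that $Z\neq0$, and take $\varphi\in C_0^\infty(B_R)$ with $\int\varphi\cdot Z\ne0$. Solve in $\R^3$ the system linearized at $v^R$ with force $\varphi$. Testing with $\psi_Z$ shows that the solution has $\mathcal F'(v)z\,Z=\int\varphi\cdot Z$. Cut it off near $\R^3\setminus G$. Then $z\in\mathcal X$, and $\mathcal Az$ involves only the values of the test field in $G\cap B_R$. Hence $\Psi(\mathcal Az)=0$, which is a contradiction.

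So $Z=0$, equation \eqref{adj} holds in all of $G$, and $\psi=0$. Thus $\Psi\mathcal K=0$. It follows that $\Psi\mathcal A_1=0$, and so $\Psi=0$.
\end{proof}

\begin{lemma}\label{Lift}
Let $\mathbf A:X\to Y$ be a bounded surjection between Banach spaces, and let $S:Y\to X$ be bounded with $K=\mathbf AS-\mathrm{Id}$ compact. Let $\Phi_\eps$ be maps from a fixed ball around $0\in X$ to $Y$, with uniformly bounded second derivatives. Assume that $\Phi_\eps(0)\to0$ and $\Phi_\eps'(0)=\mathbf A+\mathbf B_\eps$, where $\mathbf B_\eps\to0$ strongly and $\limsup\|\mathbf B_\eps S\|<1$. Then, for small $\eps$, $\Phi_\eps$ has a zero $x_\eps$, and $x_\eps\to0$.
\end{lemma}

\begin{proof}
Since $\mathbf AS$ is Fredholm and $\mathbf A$ is onto, $\mathbf A$ has a bounded linear right inverse $T$. We have $\Phi_\eps'(0)(S-TK)=\mathrm{Id}+\mathbf B_\eps S-\mathbf B_\eps TK$, and $\|\mathbf B_\eps TK\|\to0$ by compactness. So the operators $\Phi_\eps'(0)$ have uniformly bounded right inverses, and the contraction principle applies.
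\end{proof}

In our applications $X$ and $Y$ are products of $\mathcal X$ and $\mathcal Y$ with finite-dimensional spaces, and $S$ is $S_1$ extended by zero.

\section{Pointwise estimate of the solution to a linearized problem}\label{sec3}

With $\zeta=\curl v$ and $P=p+|v|^2/2-V\cdot v$, the first equation in \eqref{NS} reads
\begin{equation}\label{lamb}
\curl\zeta+\zeta\times(v-V)+\nabla P=f .
\end{equation}
In particular, every harmonic gradient $U$ is a solution with $f=0$. In this section we construct a right inverse of
\[
\mathcal O\zeta=\curl\zeta+\zeta\times U
\]
modulo gradients, for a particular large $U$. The sign $\equiv$ denotes equality up to the gradient of a single-valued function.

\subsection{The potential flow}

Let $H$ be a torus, and let $(\rho,\theta,x_3)$ be cylindrical coordinates about its axis and its centre. We use the toroidal coordinates
\[
\rho=\frac{a_0\sinh\mu}{\cosh\mu-\cos\nu},\qquad x_3=\frac{a_0\sin\nu}{\cosh\mu-\cos\nu},
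\]
where $a_0$ is the geometric mean of the extreme values of $\rho$ on $\overline H$. Then $H=\{\mu>\mu_0\}$ for some $\mu_0>0$, with $\mu=\infty$ on the \emph{focal circle} $\{\rho=a_0,\ x_3=0\}$. The metric is $h^2(d\mu^2+d\nu^2)+\rho^2d\theta^2$, where $h=\rho/\sinh\mu$. We fix $\mu_1>\mu_0$ and set, for small $\eta>0$,
\[
T_\eta=\{\mu_0-4\eta<\mu<\mu_1+2\},\qquad T'_\eta=\{\mu_0-3\eta<\mu<\mu_1+1\}.
\]
In this section the constants depend only on $H$ and $\mu_1$, unless otherwise indicated.

For a large integer $k$, put $s=k(\mu-\mu_0)$ and $y=k\nu-\pi/2$, and let $\nabla'$, $\Delta'$ be the flat operators in $(s,y)$. We work on the whole cylinder $\R\times(\R/2\pi k\mathbb Z)$. For this purpose we modify the coefficients for $\mu<\mu_0/2$, so that for $\mu<\mu_0/4$ the function $\rho$ is positive and independent of $\mu$ and the function $q=1/(4\sinh^2\mu)$ is replaced by $0$. Let $Y(\mu)$ be the solution of $Y''=(k^2-q)Y$ that equals $e^s$ for $\mu<\mu_0/4$. Define
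\[
A=\rho^{-1/2}Y,\qquad\phi=A\cos y,\qquad U=\nabla\phi .
\]
For axisymmetric $u$ we have $\rho^{1/2}\Delta(\rho^{-1/2}u)=h^{-2}(u_{\mu\mu}+u_{\nu\nu}+qu)$. So $\phi$ is harmonic for $\mu_0/2<\mu<\infty$. Since $\phi$ is odd in $x_3$, the flux of $U$ through the surfaces $\mu=\text{const}$ is zero. The function $k-Y'/Y$ satisfies a Riccati equation, which shows that it is nonnegative and $O(1/k)$ both in $L^\infty$ and in $L^1$. Hence
\[
A\asymp e^s,\qquad\nabla'\log A=(1,0)+O(1/k).
\]
In this formula and the next two, the error terms may be differentiated twice with respect to $(s,y)$.

Let $\Psi$ be the stream function, defined by $\nabla'\Psi=\rho(-\phi_y,\phi_s)$ and normalized to vanish at a point where $\mu=\mu_0/2$. Integration in $s$ gives
\[
\phi+i\Psi/\rho=Ae^{iy}(1+O(1/k))\qquad(s\ge-2).
\]
Let $\vartheta$ be the argument of this function for $s\ge-1$, interpolated to $\vartheta=y$ for $s\le-2$. Then
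\[
\vartheta=y+O(1/k).
\]
Because $\nabla'\phi\cdot\nabla'\Psi=0$, we also have $\nabla'\phi\cdot\nabla'\vartheta=-A\sin\vartheta\,(1+O(1/k))$ for $s\geq-1$. The liquid runs towards the focal circle along $\vartheta\in2\pi\mathbb Z$, and comes back along $\vartheta\in\pi+2\pi\mathbb Z$. Put
\[
t=A\sin^2(\vartheta/2),\qquad E=(1+t)^{-3/4},\qquad W=(1+A)^{1/2}E,\qquad r=1+\max(-s,0).
\]
The weight $W$ describes the vortex sheets. It has height $A^{1/2}$ on layers of width $A^{-1/2}$ around $\vartheta\in2\pi\mathbb Z$, and its integral over any period in $\vartheta$ is bounded. For $s\le1$ we have $E\asymp W\asymp1$.

\subsection{Scalar equations}

Let $\mathcal L$ be any of the three operators
\[
\mathcal L^\pm u=-\rho^{\mp1}\nabla'\cdot\big(\rho^{\pm1}(\nabla'u-u\nabla'\phi)\big),\qquad
\mathcal L^0u=-\rho\,\nabla'\cdot(\rho^{-1}\nabla'u)+\nabla'\phi\cdot\nabla'u .
\]
Each has the form $-\Delta'+\nabla'\phi\cdot\nabla'+O(1/k)\cdot\nabla'+O(A/k)$. The preceding relations give
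\[
|\nabla't|^2=At\,(1+O(1/k)),\qquad \Delta't=\tfrac A2+O(A/k),\qquad\nabla'\phi\cdot\nabla't=-At+O(A(1+t)/k),
\]
and $\nabla'\log A\cdot\nabla't=t+O(A/k)$. Therefore, for $|\alpha|\le1$ and any smooth function $g$,
\begin{equation}\label{calc}
\begin{split}
A^{-\alpha}\mathcal L\big(A^\alpha g(t)\big)={}&A\big[\alpha g\cos\vartheta-tg''-(\tfrac12+t)g'\big]-\alpha^2g-2\alpha tg'\\
&+O(1/k)\big[(A+|\alpha|)|g|+A(1+t)(|g'|+|g''|)\big].
\end{split}
\end{equation}
For $g=(1+t)^{-3/4}$ one finds $-tg''-(\frac12+t)g'=\Theta g$, where
\begin{equation}\label{Theta}
\Theta(t)=\frac34\,\frac{t^2-t/4+1/2}{(1+t)^2}\ge\frac15,\qquad\lim_{t\to\infty}\Theta(t)=\frac34 .
\end{equation}

We expand in Fourier series in $\theta$. For $j\in\mathbb Z$ let $\varkappa=j/(k\sinh\mu)$, modified for $\mu<\mu_0/2$ and $\mu>\mu_1+3$ so that $|\varkappa|\asymp|j|/k$ everywhere. On functions $ue^{ij\theta}$ in $T_\eta$,
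\begin{equation}\label{phys}
-\Delta+U\cdot\nabla=(k/h)^2(\mathcal L^++\varkappa^2),\qquad
-\Delta+U\cdot\nabla+2\rho^{-1}\partial_\rho=(k/h)^2(\mathcal L^0+\varkappa^2).
\end{equation}
With a small constant $\eta_0<\min(1,\mu_0/2)$, fixed in the next proof, we set
\[
\kappa=\max(1,|j|/k),\quad \ell=(A+\kappa^2)^{-1/2},\quad N=\max(1,\eta_0k/\langle j\rangle),\quad r_N=\min(r,N),\quad\hat A=A+A^{1/2}.
\]
Since $W\ge(1+A)^{-1/4}$, we have
\begin{equation}\label{elem}
\ell W\asymp\min(E,W/\kappa),\qquad|j|/k\le C\kappa/N,\qquad\kappa W+\kappa^{1/2}\le CW/\ell .
\end{equation}
For bounded $g$ with compact support, \emph{the} solution of an equation on the cylinder with right-hand side $g$ means the limit, as $L\to\infty$, of the solutions that vanish on $|s|=L$.

\begin{lemma}\label{Lscalar}
There is $\Lambda>0$ such that the following holds for large $k$ and all $j$. Let $(\mathcal P,B)$ be one of the pairs $(\mathcal L,E)$, $(\mathcal L,W)$, $(\mathcal L,\ell W)$, $(\mathcal L+\Lambda A,\ell^2W)$. Let $g$ vanish for $r>\eta_0k$. Then the solution of $(\mathcal P+\varkappa^2)u=g$ exists and has the following properties.
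\begin{enumerate}
\item[(a)] If $|g|\le\hat AB$, then $|u|\le CB$. This remains true if the term $\varkappa^2$ is omitted from the equation.
\item[(b)] If $|g|\le r^{-1/2}\ell^{-2}B$, then $|u|\le CN^{1/2}r_NB$ and $|\nabla'u|+|\varkappa u|\le CN^{1/2}B/\ell$.
\item[(c)] Let $\mathcal P=\mathcal L$. If $|g|\le r^{-1/2}\kappa E$, then $A|u|\le CN^{1/2}W$ in $T_\eta$. If $|g|\le A\mathbf 1_{\{s\le0\}}$, then $A|u|\le C\kappa W$ in $T_\eta$.
\item[(d)] At any point, with $\lambda=\ell r_N$, we have $|\nabla'u|\le C\sup(\lambda^{-1}|u|+\lambda|g|)$. The supremum is over a neighbourhood on which $r$, $1+A$ and $1+t$ vary by bounded factors.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{calc} and \eqref{Theta}, $\mathcal LE\ge AE/10$. Since $\cos\vartheta=1-2t/A$, the quantity $\frac12\cos\vartheta+\Theta(t)$ has a positive lower bound for large $A$. So $\mathcal L(A^{1/2}E)\ge cA^{3/2}E$ there. Cutting off $A^{1/2}E$ for $s\le0$ and adding a large multiple of $E$, we get a function $B'\asymp W$ with $\mathcal LB'\ge cAB'$ everywhere. Finally, $|\mathcal L(\ell^2W)|\le CA\ell^2W$, which determines $\Lambda$. Thus for the first, second and fourth pairs there is $B'\asymp B$ with $\mathcal PB'\ge cAB'$. The maximum principle therefore holds on bounded domains, and the solution exists by monotone convergence, applied to the positive and negative parts of the real and imaginary parts of $g$. The statements for the third pair follow from those for the first two by \eqref{elem}. For the other pairs we normalize $B$ so that $B\asymp1$ for $s\le1$.

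(a) Use the supersolution $CB'-\chi(s)e^{s/2}$, where $\chi=1$ for $s\le0$ and $\chi=0$ for $s\ge1$.

(d) For $s\le0$ this is the usual interior estimate on a disc of radius $c\lambda$. For $s\ge0$, let $X(\tau)$ be the trajectory of $\nabla'\phi$ through the point. Consider $u(X(\tau)+X')$ for $-c\lambda^2\le\tau\le0$ and $|X'|\le c\lambda$. It solves a heat equation with drift $O(A\lambda+1/k)=O(1/\lambda)$ and potential $O(1/\lambda^2)$, so the parabolic interior gradient estimate applies. The quantities $A$ and $1+t$ vary by bounded factors on this set, by the formulas for $|\nabla't|^2$ and $\nabla'\phi\cdot\nabla't$.

(b) If $|j|>k$, then $N=1$ and $(\mathcal P+\varkappa^2)B'\ge c\ell^{-2}B'$, which gives the bound on $u$. If $|j|\le k$, set
\[
B_0=\int_1^r(N^{1/2}-\sigma^{1/2})_+\,d\sigma\qquad(s\le0),
\]
and extend $B_0$ so that it vanishes for $s\ge1$ and has $C^{1,1}$ norm $O(N^{1/2})$ on $[0,1]$. For $s<0$ and $r<N$ we have $-B_0''=\frac12r^{-1/2}$. The drift $O(1/k)$ contributes at most $CN^{1/2}/k\le\frac14r^{-1/2}$ there, if $\eta_0$ is small. All other terms of $\mathcal PB_0$ are $O(AN^{1/2})$ or nonnegative, and they vanish for $s\ge1$. Consider $B_0+CN^{1/2}B'\asymp N^{1/2}r_NB$. For $s<0$, $r\ge N$ and $j\neq0$, its product with $\varkappa^2$ is at least $cN^{-1/2}\ge cr^{-1/2}$. For $j=0$ the source vanishes when $r>N$. So a multiple of this function is a supersolution. The bounds on $\nabla'u$ and $\varkappa u$ follow from (d) and \eqref{elem}.

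(c) For $s\le0$ the claims follow from (a) and (b). For $s\ge0$ we may assume that $g\ge0$. After division by $CN^{1/2}$ in the first case and by $C\kappa$ in the second, (b) and (a) give $g\le\kappa E$ and $u\le E/\kappa$. We must show that $u\le CA^{-1/2}E$. This is clear for $A\le A_1\kappa^2$, where $A_1$ is a large constant. In the region $A\ge A_1\kappa^2$ put
\[
\alpha=-\tfrac12+C_1/k,\qquad X=A^\alpha e^{-(1-C_1/k)t},\qquad\lambda=(\kappa^2/A)^{1/8}.
\]
If $C_1$ is large, then \eqref{calc} and the identity $A\cos\vartheta=A-2t$ yield
\[
\mathcal LX\ge-X,\qquad\mathcal L(\lambda X)\le\lambda AX\Big(-\frac18+C\frac{1+t}k\Big),\qquad
\mathcal L(\lambda A^\alpha E)\ge\lambda A^{\alpha+1}E\Big(\Theta(t)-\frac23\Big).
\]
Since $\lambda A\ge A_1^{7/8}$, it follows that $\mathcal L((2-\lambda)X)\ge\lambda AX(\frac1{16}-C\frac{1+t}k)$. Choose $t_1$ such that $\Theta\ge0.7$ for $t\ge t_1$, and set $B_*=C_2(2-\lambda)X+\lambda A^\alpha E$. For $t\le t_1$ the first term dominates in $\mathcal LB_*$, if $C_2$ is large. For $t_1\le t\le ck$ both terms contribute positively. For $t\ge ck$ the contribution of the first is exponentially small compared with that of the second. Hence
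\[
\mathcal LB_*\ge c\lambda A^{\alpha+1}E\ge c\kappa E .
\]
Also $B_*\ge cE/\kappa$ where $A=A_1\kappa^2$. So $u\le CB_*\le CA^\alpha E$. It remains to note that $A^{C_1/k}\le C$ in $T_\eta$.
\end{proof}

\subsection{The vorticity and the velocity}

The $j$-th mode $F_j$ of a vector field is obtained by expanding its cylindrical components in $\theta$. The meridional part of $F$ is denoted by $F_\perp$. For a positive axisymmetric weight $\varpi$ we set
\[
\wn F\varpi=\sum_{j\in\mathbb Z}\sup_{T_\eta}\frac{|F_j|}\varpi,\qquad\text{so that}\quad\wn{F\times F'}{\varpi\varpi'}\le\wn F\varpi\wn{F'}{\varpi'} .
\]
We shall use the weight $\varpi_*=(k/r)^{1/2}$. A \emph{vorticity} is a continuous solenoidal field in $T_\eta$ with zero flux through the surfaces $\mu=\text{const}$.

\begin{proposition}\label{Plin}
Let $\eta$ be small and $k\ge k_0(\eta)$. There is a linear map $\mathcal G$ that assigns to each $F$ with $\wn F{\varpi_*W}<\infty$ a vorticity such that
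\[
\mathcal O\mathcal GF\equiv F\quad\text{in }T_\eta,\qquad\wn{\mathcal GF}W\le C\wn F{\varpi_*W}.
\]
The constant $C$ is independent of $k$ and $\eta$.
\end{proposition}

\begin{proof}
We use four identities, valid for a vector field $M$ and scalars $a,b,c$:
\begin{align}
\mathcal O(\curl M)&\equiv-\Delta M+U\cdot\nabla M+M\cdot\nabla U,\label{i1}\\
\mathcal O(a\nabla\theta)&=(\nabla a-aU)\times\nabla\theta,\qquad\div(a\nabla\theta)=\rho^{-2}\partial_\theta a,\label{i2}\\
\mathcal O(\nabla b\times\nabla\theta)&\equiv(-\Delta b+U\cdot\nabla b+2\rho^{-1}\partial_\rho b)\nabla\theta+2\rho^{-3}\partial_\theta b\,e_\rho,\label{i3}\\
\mathcal O(\nabla c-cU)&=0,\qquad\div(\nabla c-cU)=\Delta c-U\cdot\nabla c .\label{i4}
\end{align}
The ansatz in \eqref{i4} is the one used by Lamb for the Oseen system \cite{La}.

Let $F$ be a single mode with $|F|\le k^{1/2}\varpi_*W=kr^{-1/2}W$, extended by zero. We shall construct, linearly in $F$, a vorticity $\zeta$ of the same mode with
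\begin{equation}\label{goal}
\mathcal O\zeta\equiv F+F',\qquad|\zeta|+|F'|\le Ck^{1/2}W\quad\text{in }T_\eta .
\end{equation}
Since $1/\varpi_*\le C\eta^{1/2}$ in $T_\eta$, a Neumann series removes $F'$, and summation over the modes proves the proposition. We omit the factor $e^{ij\theta}$. The field $f$ of Step 1 and the right-hand sides of Step 3 are multiplied by a fixed cut-off function of $\mu$, equal to $1$ in $T_\eta$ and supported where $r\le\eta_0k$ and $\mu\le\mu_1+3$.

\emph{Step 1: smoothing of the force.} Solve $(\mathcal L^++\Lambda A+\varkappa^2)u=h^2F/k$ for each cylindrical component, and put $M=u/k$. By Lemma \ref{Lscalar}(b) with $B=\ell^2W$,
\[
|u|\le CN^{1/2}r_N\ell^2W,\qquad|\nabla'u|+\langle j\rangle|u|/k\le CN^{1/2}\ell W .
\]
So $\curl M$ satisfies the bound in \eqref{goal}. The vector Laplacian of $M$ differs from the componentwise one by $O(\langle j\rangle|M|)$, and we put this term into $F'$. By \eqref{i1} and \eqref{phys}, it remains to treat the force $kf$, where $f=\Lambda Ah^{-2}u-k^{-2}u\cdot\nabla U$. It satisfies
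\[
|f|\le CN^{1/2}\hat A\ell^2W,\qquad|\nabla'f|\le CN^{1/2}\hat A\ell W .
\]

\emph{Step 2: the meridional force.} By \eqref{i2}, the equation $\mathcal O(a\nabla\theta)+(\nabla P)_\perp=kf_\perp$ reads
\begin{equation}\label{Peq}
\nabla'P=hf_\perp-\rho^{-1}J(\nabla'a-a\nabla'\phi),
\end{equation}
where $J$ is a rotation by a right angle. The right-hand side is locally a gradient if $\mathcal L^-a$ equals, up to sign, $\rho$ times the scalar curl of $hf_\perp$. We define $a$ by this equation. Lemma \ref{Lscalar}(a) gives $|a|\le CN^{1/2}\ell W$. The period of the right-hand side of \eqref{Peq} around the cylinder does not depend on $s$. As $s\to-\infty$ it equals $\pm\frac d{ds}\oint\rho^{-1}a\,dy+o(1)$, so it vanishes because $a$ is bounded. Hence \eqref{Peq} defines a single-valued $P$ on the cylinder. We normalize it to vanish at a point with $r=k$, and we claim that
\begin{equation}\label{Pest}
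|P|\le CN^{1/2}\big(W+\kappa^{-1/2}\log(2k/r)\big)\qquad(r\le k).
\end{equation}

Let $s_1$ be a large constant. We apply Lemma \ref{Lscalar}(d), for the mode $0$, to the equation for $a$. For $s\le s_1$ and $r\le k$ this gives $|\nabla'P|\le CN^{1/2}/(\kappa r)$. Thus $|P|\le CN^{1/2}\kappa^{-1}\log(2k/r)$ there. For $s\ge s_1$, let $\partial_l$ be the derivative with respect to flat arclength along the streamlines of $\nabla'\phi$. The large term $aJ\nabla'\phi$ in \eqref{Peq} is normal to them, so
\[
|\partial_lP|\le C(|f|+|\nabla'a|)\le CN^{1/2}A^{1/2}\ell W\le CN^{1/2}W .
\]
On the other hand,
\[
\partial_l\log W=\frac{A\cos\vartheta}{2(1+A)}+\frac{3t}{4(1+t)}+O(1/k)\ge c>0 .
\]
Hence, if we follow the streamline backwards from a point $X$ within $\{s\ge s_1\}$, then $P$ changes by at most $CN^{1/2}W(X)$. If the streamline reaches $s=s_1$, this proves \eqref{Pest}. Otherwise $W\to0$ along it, so $A\to\infty$ and $t\to\infty$. Since $\Psi$ is constant on the streamline, its distance from one of the curves $\vartheta\in\pi+2\pi\mathbb Z$ is then $O(|\Psi|/A)$. Near these curves $|\nabla'P|=o(A)$, so $P$ changes by $o(1)$ across this gap. The curves are themselves streamlines. On them $W\asymp A^{-1/4}$, and the total variation of $P$ down to $s=s_1$ is at most
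\[
CN^{1/2}\int_{s_1}^\infty A^{-1/4}\min(1,A^{1/2}/\kappa)\,ds\le CN^{1/2}\kappa^{-1/2}.
\]
This proves \eqref{Pest}.

\emph{Step 3: the azimuthal force and the divergence.} Put $b=u_b/k$ and $c=u_c/k$, where
\[
(\mathcal L^0+\varkappa^2)u_b=h^2(\rho f_\theta-ijP/k),\qquad(\mathcal L^++\varkappa^2)u_c=ijh^2\rho^{-2}a/k .
\]
By \eqref{Pest} and \eqref{elem},
\[
|jP/k|\le C(k/N)^{1/2}r^{-1/2}W/\ell,\qquad|ja/k|\le C(k/N)^{1/2}r^{-1/2}\kappa E .
\]
We apply Lemma \ref{Lscalar} with $B=\ell W$, using (a) and (d) for the term $f_\theta$, and (b) and (c) for the other two terms. In $T_\eta$ this gives
\[
|\nabla'u_b|+|\varkappa u_b|+|\nabla'u_c|+|\varkappa u_c|+A|u_c|\le Ck^{1/2}W .
\]
The field
\[
\zeta=\curl M+a\nabla\theta+\nabla b\times\nabla\theta+\nabla c-cU
\]
is solenoidal and satisfies \eqref{goal}, with the last term of \eqref{i3} included in $F'$. Its flux vanishes automatically if $j\ne0$, and also if $j=0$, because then $c=0$.
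\end{proof}

\begin{lemma}\label{LBS}
There is a linear map $\mathcal E$, acting mode by mode, from vorticities to solenoidal fields in $\R^3$ supported in $\overline{T_\eta}$, such that $\mathcal E\zeta=\zeta$ in $T'_\eta$. The operator $\mathcal B=\curl(-\Delta)^{-1}\mathcal E$ satisfies
\[
\sup_{\R^3}|\mathcal B\zeta_j|\le C|\log\eta|\,\sup_{T_\eta}\frac{|\zeta_j|}{1+W}.
\]
On the shell $\{\mu_0-4\eta<\mu<\mu_0-3\eta\}$, the supremum of $|\mathcal E\zeta_j|$ is at most $C_\eta$ times that of $|\zeta_j|$.
\end{lemma}

\begin{proof}
Suppose that $|\zeta_j|\le1+W$. Let $\chi(\mu)$ be a cut-off function, equal to $1$ in $T'_\eta$ and supported in $T_\eta$. For $j\neq0$ we have $\zeta_j=\curl M$ with $M=(ij)^{-1}\zeta_j\times\rho e_\theta$. For $j=0$ the meridional part of $\zeta_0$ is $\curl M$ with $M=b\nabla\theta$. Here $b$ is single-valued by the flux condition. We let $b$ have mean zero on the outer boundary; it is then bounded, because $\int W\,d\nu\le C$. In both cases set $\mathcal E\zeta_j=\chi\zeta_j+\nabla\chi\times M$.

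After integration in $\theta$, the Biot-Savart kernel is bounded near $T_\eta$ by $C/(|\mu-\mu'|+|\nu-\nu'|)$. The outer cut-off therefore contributes $C|\log\eta|$. It remains to bound
\[
\frac1k\iint\frac{1+W(s',y')}{|s-s'|+|y-y'|}\,ds'dy'
\]
over a region of diameter $O(k)$. The integral of $W$ over any unit square is bounded, so the squares at distance at least $1$ contribute $O(1)$. On the remaining squares we use the variables $(s',\vartheta')$ and integrate first in $s'$. They contribute at most $Ck^{-1}\log(2+A)\le C$.
\end{proof}

\section{Localization of a distributed control}\label{sec4}

We keep the notation of Section \ref{sec3}. The first lemma is a form of the classical Runge theorem.

\begin{lemma}\label{Lrunge}
Let $w\in L^6(\R^3)$ be solenoidal, and irrotational outside $\overline H$. Then $w$ is a limit in $L^6(\R^3\setminus H)$ of fields $\curl(-\Delta)^{-1}\zeta$, where $\zeta$ is smooth, solenoidal and supported in $K=\{\mu>\mu_1+2\}$.
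\end{lemma}

\begin{proof}
Let $\varphi\in L^{6/5}(\R^3)$ vanish in $H$ and annihilate these fields, and put $\Phi=\curl(-\Delta)^{-1}\varphi$. Then $\Phi$ is harmonic in $H$ and is a gradient in $K$. Since $K$ is a deformation retract of $H$, analyticity gives $\Phi=\nabla\pi$ in $H$, with $\pi\in W^{2,6/5}(H)$. Extend $\pi$ to a compactly supported function in $W^{2,6/5}(\R^3)$. The field $\Phi-\nabla\pi$ vanishes in $H$. It is therefore a limit of fields in $C_0^\infty(\R^3\setminus\overline H)$, with convergence of the gradients in $L^{6/5}$. Hence $\int w\cdot\varphi=\int w\cdot\curl(\Phi-\nabla\pi)=0$, and the Hahn-Banach theorem concludes the proof.
\end{proof}

In the next two statements, $\mathcal U\Subset\Omega$ is open, $H\Subset\mathcal U$ is a torus, $B\Subset\mathcal U\setminus\overline H$ is a ball, and $G=\Omega\setminus\overline H$. We are given a flow $v$ in $\Omega$ with force $f$, such that $\tau(v)<\tau_0(G)$.

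\begin{lemma}\label{Lstream}
There are $g\in C_0^\infty(B)$ and a flow $v_0$ in $G$ with force $f+g$ such that
\[
\curl v_0\cdot e_\theta=0\ \text{ on }\Sigma,\qquad v_0=v\ \text{ on }\partial\Omega,\qquad\mathcal F(v_0)=\mathcal F(v),
\]
and $\|v_0-v\|_{*,\Omega\setminus\mathcal U}$ is as small as we wish.
\end{lemma}

\begin{proof}
Let $\varsigma$ be the distance to $\Sigma$, and let $e_1=h\nabla\nu$. The right-hand side of \eqref{nat} is $\int_\Sigma\alpha\,\psi\cdot e_1$ for a smooth function $\alpha$, which we extend to a neighbourhood of $\Sigma$. For $1/\eps\in\mathbb N$ put
\[
\lambda=(h^{-2}+\rho^{-2})^{1/2},\qquad X=\chi(\varsigma)\,e^{(i\nu+i\theta-\lambda\varsigma)/\eps},\qquad
w_\eps=\operatorname{Re}\Big[Xe_\theta+\nabla\Big(\Big(\frac{i\varsigma}{2\lambda\rho}+4\eps\lambda h\rho\alpha\Big)X\Big)\Big].
\]
Here $\chi$ is a cut-off function, equal to $1$ near $0$, which confines the support to $\mathcal U$. The field $w_\eps$ is bounded and tends to $0$ in $L^4$. The gradient of the phase is a null vector on $\Sigma$, so $\Delta(Xe_\theta)=O(\eps^{-1}e^{-c\varsigma/\eps})$. The terms of order $1/\eps$ in $\div w_\eps$ cancel, so $\div w_\eps\to0$ in $L^2$. Adding a smooth field that tends to $0$ in $W^{1,2}$ and is supported near $\Sigma$, we make $w_\eps$ solenoidal. This correction does not affect the limits below.

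We claim that $\mathcal M(v+w_\eps)-f\to0$ in $\mathcal Y$. Since $\curl(Xe_\theta)$ is orthogonal to $e_\theta$, the viscous term of $w_\eps$ equals $-\operatorname{Re}\int_G\Delta(Xe_\theta)\cdot\psi$. One integration by parts in $\theta$ bounds it by $C\eps^{1/2}\|\psi\|_{W^{1,2}(G\cap\mathcal U)}$. We integrate the convective terms by parts. The volume integrals containing $w_\eps$ tend to zero. On $\Sigma$ we have $n=-\nabla\varsigma$, and
\[
w_\eps\rightharpoonup0,\qquad(w_\eps\cdot n)(w_\eps\cdot e_1)\rightharpoonup-\frac12\cdot\frac1{2\lambda\rho}\cdot4\lambda\rho\alpha=-\alpha\qquad\text{weakly in }L^2(\Sigma).
\]
The trace map from $W^{1,2}$ to $L^2(\Sigma)$ is compact, so the claim follows from \eqref{nat}. For the same reasons, $\mathcal M'(v+w_\eps)\to\mathcal A$ in operator norm. We now apply Lemmas \ref{Lonto} and \ref{Lift} to
\[
\Phi_\eps(z,g)=\big(\mathcal M(v+w_\eps+z)-f-g,\ \mathcal F(v+z)-\mathcal F(v)\big),
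\]
and take $v_0=v+w_\eps+z_\eps$ with $\eps$ small.
\end{proof}

\begin{proposition}\label{Ptorus}
For every $\mu_1>\mu_0$ there is a flow $\tilde v$ in $\Omega$, with force supported in $(\supp f\setminus H)\cup B\cup\{\mu>\mu_1\}$, such that $\tilde v=v$ on $\partial\Omega$, $\mathcal F(\tilde v)=\mathcal F(v)$, and $\|\tilde v-v\|_{*,\Omega\setminus\mathcal U}$ is as small as we wish.
\end{proposition}

\begin{proof}
Fix $v_0$ from Lemma \ref{Lstream} with $\tau(v_0)<\tau_0(G)$, and let $f_0$ be its force. Put $d=\mu_0-\mu$. We shall choose a small $\eta$ depending on $v_0$, with $T_\eta\Subset\mathcal U$. After that we choose $\delta$, $\eps$ and $k$, in this order.

\emph{Step 1: the outer solutions.} Let $\mathcal Z$ be the set of fields $g$ supported in $\{\eta\le d\le2\eta\}$ with $\|g\|_{C^{0,1/2}}\le\delta$. It is convex, and compact for uniform convergence. By Lemma \ref{Lonto} and the implicit function theorem, if $\delta$ is small there are continuous maps $g\mapsto v_g\in v_0+\mathcal X$ and $g\mapsto c_g\in\mathcal C\subset C_0^\infty(B)$ such that
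\[
\mathcal M(v_g)=F:=f_0+c_g+g,\qquad\mathcal F(v_g)=\mathcal F(v),\qquad\|v_g-v_0\|_{\mathcal X}+|c_g|\le C\delta .
\]
By Schauder estimates, on a fixed collar outside $\Sigma$ the fields $v_g$ are bounded in $C^{2,1/2}$ by a constant that depends only on $v_0$. They depend continuously on $g$ in $C^{2,1/4}$. On $\{0\le d\le\eta/2\}$ they are bounded and continuous in $C^\infty$, and the same holds for the normalized Bernoulli pressures $P^0$ of \eqref{lamb}. We extend $v_g$ into $H$ as a smooth solenoidal field, by a fixed linear operator. We set $\zeta^0=\curl v_g$, and recall that $\zeta^0\cdot e_\theta=0$ on $\Sigma$. Every object below depends continuously on $g$, and all estimates are uniform in $g$. The symbol $o(1)$ refers to $k\to\infty$.

\emph{Step 2: an approximate vorticity.} Let $\chi(s)$ be a cut-off function, equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. Inside $H$ the Bernoulli pressure has to be almost constant between two consecutive sheets. For $s\ge-1$ we therefore define a staircase function by
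\[
\vartheta^*=2\pi l+\pi\max\big(-1,\min(1,C_1A^{1/2}(\vartheta-2\pi l))\big)\qquad\text{if }|\vartheta-2\pi l|\le\pi,\ l\in\mathbb Z .
\]
If $C_1$ is large, $\vartheta^*$ is continuous, $|\vartheta^*-\vartheta|\le\pi$ and $|\nabla'\vartheta^*|\le CW$. Let $P^*$ be the value of $P^0$ at the point of $\Sigma$ with $\nu=(\vartheta^*+\pi/2)/k$ and the same $\theta$. By \eqref{lamb},
\begin{gather*}
\mathcal O(\chi\zeta^0)+\chi\zeta^0\times(v_g-V)+\nabla\big(\chi P^0+(1-\chi)P^*\big)=\chi F+\mathsf R,\\
\mathsf R=\nabla\chi\times\zeta^0+\chi\zeta^0\times U+(P^0-P^*)\nabla\chi+(1-\chi)\nabla P^* .
\end{gather*}
The part of $\mathsf R$ in $\{d\ge\eta/2\}$ is exponentially small in $k$. In $\{d<\eta/2\}$ we have
\[
|\mathsf R_\perp|\le C_\eta W/r,\qquad|\mathsf R_\theta|\le C_\eta kAE,\qquad|\div(\chi\zeta^0)|\le C_\eta kA\mathbf 1_{\{s\le0\}} .
\]
For the first bound we use that $\nabla\chi$ and $U$ are meridional and that $\zeta^0\cdot e_\theta=O(r/k)$ for $s\le0$. The same bounds hold for the $j$-th modes with an extra factor $C_L\langle j\rangle^{-L}$, for every $L$.

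As in Step 3 of the proof of Proposition \ref{Plin}, we cancel this part of $\mathsf R_\theta$ and the divergence by a field $\zeta^1=\nabla b\times\nabla\theta+\nabla c-cU$, where $b=u_b/k$ and $c=u_c/k$. Lemma \ref{Lscalar}(a) gives $|u_b|+|u_c|\le C_\eta E$. Parts (c) and (d) of that lemma, together with $1/r_N\le C\langle j\rangle/r$, then give
\begin{equation}\label{z1}
|\zeta^1_j|\le C_{\eta,L}\langle j\rangle^{-L}\,W/r\qquad\text{for every }L .
\end{equation}
For $j=0$ the flux of $\nabla c-cU$ vanishes for $s<-1$, by the argument used for the period in \eqref{Peq}. Hence $\hat\zeta=\chi\zeta^0+\zeta^1$ is a vorticity, and
\begin{equation}\label{app}
\mathcal O\hat\zeta+\chi\zeta^0\times(v_g-V)\equiv\chi F+\mathsf R',\qquad\wn{\mathsf R'}{\varpi_*W}+\wn{\zeta^1}{\varpi_*W}\le C_\eta k^{-1/2}.
\end{equation}

\emph{Step 3: an approximate velocity.} Let $w^0=\mathcal B(\hat\zeta-\zeta^0)$. By Lemma \ref{LBS} and \eqref{z1}, $w^0$ is bounded by $C_\eta(1+|x|)^{-2}$ uniformly in $k$, and its modes decay rapidly in $j$. Its curl is $O(1/r)$ outside $H$. So the fields $w^0$ form a precompact set in $L^6(\R^3\setminus H)$, and Lemma \ref{Lrunge} applies to all their limit points as $k\to\infty$.

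Choose $j_0$ with $\sum_{|j|>j_0}\sup|w^0_j|\le\eps/2$. Given $\eps'>0$, compactness provides a finite-dimensional space of the approximating fields of Lemma \ref{Lrunge}, independent of $k$ and $g$, that lies within distance $\eps'$ of $w^0$ for all large $k$. Let $\mathfrak h$ be its nearest point to $w^0$ in $L^6(\R^3\setminus H)$, and put $w^1=w^0-\sum_{|j|\le j_0}\mathfrak h_j$. For each $d_0>0$, interior estimates give
\[
d^{1/2}|w^0-\mathfrak h|\le C\eps'+o(1)\qquad\text{in }T_\eta\cap\{d\ge d_0\}.
\]
In the rest of $T_\eta$, the field $w^0-\mathfrak h$ is bounded independently of $k$ and $d_0$. Recall that $1/\varpi_*=(d_++1/k)^{1/2}$. Choosing first $\eps'$ and then $d_0$, we obtain for large $k$
\begin{equation}\label{w1}
\wn{w^1}{\varpi_*}\le\eps,\qquad\wn{w^1}1\le C_{\eta,\eps},\qquad\curl(v_g+w^1)=\hat\zeta\ \text{ in }T'_\eta .
\end{equation}

\emph{Step 4: the inner solution.} We solve
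\begin{equation}\label{fix}
\zeta^2=-\mathcal G\big[\mathsf R'+\chi\zeta^0\times w+(\zeta^1+\zeta^2)\times(v_g-V+w)\big],\qquad w=w^1+\mathcal B\zeta^2 .
\end{equation}
By Step 1 and Lemma \ref{LBS}, there is a constant $C_0$, depending on $v_0$ but not on $\eta$, such that
\[
\wn{\chi\zeta^0}W\le C_0,\qquad\wn{v_g-V}{\varpi_*}\le C_0\eta^{1/2}+o(1),\qquad\wn{\mathcal B\zeta^2}{\varpi_*}\le C\eta^{1/2}|\log\eta|\,\wn{\zeta^2}W .
\]
By \eqref{app} and \eqref{w1}, the terms of \eqref{fix} containing $\mathsf R'$ or $\zeta^1$ are $o(1)$ on the ball $\wn{\zeta^2}W\le1$, and so are their Lipschitz constants. By Proposition \ref{Plin}, the whole right-hand side has Lipschitz constant at most $C_0'(\eta^{1/2}|\log\eta|+\eps)+o(1)$ on this ball, and norm at most $C_0'\eps+o(1)$ at $\zeta^2=0$. Here $C_0'$ is independent of $\eta$, $\eps$ and $k$. We fix $\eta$ so that $C_0'\eta^{1/2}|\log\eta|\le1/4$. For small $\eps$ and large $k$, the contraction principle then gives a solution with $\wn{\zeta^2}W+\wn w{\varpi_*}\le C\eps$.

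Put $z=U+w$. In $T'_\eta$ the field $v_g+z$ is solenoidal and has curl $\hat\zeta+\zeta^2$. By \eqref{app}, \eqref{fix} and \eqref{lamb}, it solves \eqref{NS} there with force $\chi F$.

\emph{Step 5: gluing.} In $\{\eta/2<d<3\eta\}$ the fields $v_g$ and $v_g+z$ solve the same equation, $z$ has zero flux, and $|z|\le C_\eta\eps$ because $U$ is exponentially small. By interior Stokes estimates, on $\{\eta\le d\le2\eta\}$ the field $z$ is bounded by $C_\eta\eps$ in $W^{3,6}$, and the normalized difference of the pressures is bounded by $C_\eta\eps$ in $W^{2,6}$. We cut both off in this shell. We obtain a solution of \eqref{NS} in $\Omega\cap\{\mu<\mu_1+1\}$ that equals $v_g$ for $d>2\eta$. Its force is $\chi F+e(g)$, where $e(g)$ is supported in the shell and $\|e(g)\|_{C^{0,1/2}}\le C_\eta\eps$.

Choose $\eps\le\delta/C_\eta$. Then $g\mapsto-e(g)$ maps $\mathcal Z$ continuously into itself, and Schauder's theorem gives a fixed point. For this $g$ the force is $\chi(f_0+c_g)$, so the solution is smooth. Finally we cut off its velocity and its pressure in $\{\mu_1<\mu<\mu_1+1\}$. This gives $\tilde v$. It coincides with $v_g$ outside $\mathcal U$, and $\delta$ can be taken arbitrarily small.
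\end{proof}

The geometry of this step does not depend on the flow, so the step can be iterated.

\begin{theorem}\label{lions}
Let $\xi,\omega\in\R^3$, let $\mathcal U\Subset\Omega$ be open and connected, and let $B\subset\mathcal U$ be a ball. Let $v\in L^3(\Omega)$ be a flow with force $f\in C_0^\infty(\mathcal U)$. For every $\eps>0$ there is a flow $\tilde v$ with force in $C_0^\infty(B)$ such that
\[
\tilde v=v\ \text{ on }\partial\Omega,\qquad\mathcal F(\tilde v)=\mathcal F(v),\qquad\|\tilde v-v\|_{*,\Omega\setminus\mathcal U}<\eps .
\]
\end{theorem}

\begin{proof}
Let $|x-x'|=3\delta$. Take an axis through $x'$ perpendicular to $x-x'$, and the torus centred at $x'$ on which $\rho$ ranges from $\delta/100$ to $6\delta$. This torus contains $\overline{B(x,\delta)}$ and is contained in $B(x',6\delta)$. Its focal circle has radius $\sqrt{0.06}\,\delta<\delta$. For large $\mu_1$, Proposition \ref{Ptorus} therefore removes the force from $B(x,\delta)$, and creates new forces only in $B(x',\delta)$ and in $B$.

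Take $\delta$ small, and in particular less than one tenth of the radius of $B$. Cover $\supp f$ by finitely many balls of radius $\delta$. Since $\mathcal U$ is connected, we can join each of their centres to the centre of $B$ by a finite chain of points, with steps of length $3\delta$, that stays at distance more than $10\delta$ from $\partial\mathcal U$. We move the balls along these chains one after another. The finitely many tori $H$ that occur are known in advance. We have $\tau(v)=0$, and each step changes $\tau$ by an arbitrarily small amount. So the condition $\tau<\tau_0(\Omega\setminus\overline H)$ can be maintained at every step, and the sum of the errors can be made less than $\eps$.
\end{proof}

\section{Boundary layers with a prescribed flux}\label{sec5}

Theorem \ref{lions} will give a localized control that has a normal component. When $\omega\ne0$ it also leaves two components of the torque undetermined. We correct both defects with thin layers that carry a finite flux along the wall.

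Let $\Pi=(\R/2\pi\mathbb Z)^2\times(0,\infty)$, with variable $y$. A bar denotes the mean in $(y_1,y_2)$. A \emph{profile} is a solenoidal, exponentially decaying field $w$ in $\Pi$ with $w_3=0$ on $y_3=0$. Its \emph{flux} is $\int_0^\infty(\bar w_1,\bar w_2)\,dy_3$.

Let $0<\sigma<1$. Consider the Stokes problem for a profile in which we prescribe the force and the part of mean zero of the tangential trace. It is uniquely solvable in Sobolev spaces with weight $e^{\sigma y_3}$. Indeed, for the nonzero Fourier modes it is the Dirichlet problem, and the zero mode is found by integration from infinity. We use $\sigma=3/4$ and $\sigma=1/2$.

\begin{lemma}\label{Lcell}
For every small $\alpha_0>0$ there are $q_0>0$ and a smooth family of profiles $w(\cdot;\alpha,q)$, for $|\alpha|\le\alpha_0$ and $q\in\R^2$ with $|q|\le2q_0$, which solve $-\Delta w+w\cdot\nabla w+\nabla p=0$. They satisfy $|w|\le C\alpha_0e^{-3y_3/4}$, all their derivatives decay at the same rate, and $w(\cdot;0,0)=0$. The flux equals $q$ if $\alpha=\alpha_0$ or $q=0$.
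\end{lemma}

\begin{proof}
For small $(\alpha,\beta)\in\R\times\R^2$, the implicit function theorem gives a unique small profile that solves the equation and whose tangential trace is
\[
(\alpha\cos y_1+\beta_1\sin y_2,\ \alpha\cos y_2+\beta_2\sin y_1)
\]
up to a constant. It is smooth in all variables by elliptic regularity. Its part of first order in $(\alpha,\beta)$ is
\[
e^{-y_3}\big(\alpha(1-y_3)\cos y_1+\beta_1\sin y_2,\ \ \alpha(1-y_3)\cos y_2+\beta_2\sin y_1,\ \ \alpha y_3(\sin y_1+\sin y_2)\big).
\]
The mean of the equation gives $\partial_3\bar w_i=\overline{w_iw_3}$ for $i=1,2$. So the $i$-th component of the flux is
\[
-\int_0^\infty y_3\,\overline{w_iw_3}\,dy_3=-\frac{\alpha\beta_i}8+O(|(\alpha,\beta)|^3).
\]
For $\beta=0$ the flux vanishes exactly, by symmetry under the reflections $y_i\mapsto\pi-y_i$. For $\alpha=\alpha_0$ its derivative with respect to $\beta$ at $0$ is $-\alpha_0/8+O(\alpha_0^2)$. We take for $\beta(q)$ the local inverse, and choose $q_0$ so small that $|\beta(q)|\le\alpha_0$.
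\end{proof}

Let $\Gamma_0$ be a finite union of open discs in $\Gamma$, which are compactly contained in disjoint isothermal charts in $\Gamma$. Let $\mathcal V$ be the space of smooth tangent fields with compact support in $\Gamma_0$. For $q\in\mathcal V$ put
\[
\mathbf T(q)=\int_{\Gamma_0}q\times(\xi+2\omega\times x)\,d\gamma .
\]
For $Z=a+e\times x$, a direct computation gives
\begin{equation}\label{Tq}
e\cdot\mathbf T(q)=\int_{\Gamma_0}q\cdot\big(\nabla[(\omega\times x)\cdot Z]-[V,Z]\big)\,d\gamma .
\end{equation}
We identify $\mathbf T(q)$ with the functional $Z\mapsto e\cdot\mathbf T(q)$. The functionals that vanish on $\mathcal R_0$ then form the space $\omega\times\R^3$.

\begin{proposition}\label{Pflux}
Let $\mathcal Q\subset\mathcal V$ be a finite-dimensional space with $\mathbf T(\mathcal Q)=\omega\times\R^3$. There is $q_0>0$ with the following property. Let $v$ be any flow in $\Omega$ without force such that $\tau(v)<\tau_0(\Omega)$, let $q\in\mathcal V$ satisfy $|q|\le q_0$, and let $\mathcal U$ be a neighbourhood of $\mathcal S$. Then there are $q'\in\mathcal Q$ and a flow $\tilde v$ without force such that the trace of $\tilde v-v$ is supported in $\Gamma$,
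\[
(\tilde v-v)\cdot n=-\div_\Gamma(q+q'),\qquad\mathcal N(\tilde v)=\mathcal N(v)+\mathbf T(q),
\]
and $\|\tilde v-v\|_{*,\Omega\setminus\mathcal U}$ is as small as we wish.
\end{proposition}

\begin{proof}
\emph{Step 1: the layer.} We construct a layer $w_\eps[u,q]$ for a smooth solenoidal background $u$ and for $|q|\le2q_0$. It suffices to work in one chart, with metric $e^{2\varphi}(dx_1^2+dx_2^2)$. Let $x_3$ be $e^{-\varphi}$ times the distance to $\partial\Omega$. The frame $e^\varphi\nabla x_i$ is orthonormal on the wall, and we take it positively oriented. Let $\alpha(x')$ be a cut-off function in the chart, with values in $[0,\alpha_0]$ and equal to $\alpha_0$ on $\Gamma_0$. Put $w^0(x',y)=w(y;\alpha(x'),q(x'))$.

Every profile $w$ is the curl of $\int_{y_3}^\infty(-w_2,w_1,0)$. The tangential trace of this potential is curl-free, because $w_3=0$ on $y_3=0$. After subtracting a decaying gradient, we obtain a potential $M$, linear in $w$, whose tangential trace $\bar M$ is constant. This constant is the flux, rotated by a right angle. Let $M^0$ be the potential of $w^0$, and let $M^1$ be the potential of a profile $w^1(x',y)$ still to be chosen. We set
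\[
w_\eps=\curl\Big[\chi(x_3)\sum_{i=1}^3\big(M_i^0+\eps M_i^1-\eps\bar M^1_i\big)(x',x/\eps)\,e^\varphi\nabla x_i\Big],
\]
where $\chi$ is a cut-off function equal to $1$ near $0$. The leading term of $w_\eps$ is $\eps^{-1}e^{-\varphi}w^0$.

Insert $u+w_\eps$ in \eqref{NS}, with the pressures of the profiles, and expand the coefficients in powers of $x_3=\eps y_3$. The terms of order $\eps^{-3}$ cancel by Lemma \ref{Lcell}. The terms of order $\eps^{-2}$ cancel if
\[
-\Delta_yw^1+w^0\cdot\nabla_yw^1+w^1\cdot\nabla_yw^0+\nabla_yp^1=F^1 .
\]
Here $F^1$ is determined by $w^0$, its pressure and the trace of $u-V$. It is smooth, compactly supported in $x'$, and bounded by a polynomial in $y_3$ times $e^{-3y_3/4}$. For small $\alpha_0$ we solve this equation with $\sigma=1/2$, by perturbation of the Stokes problem. The remaining error is $O(\eps^{-1}e^{-cx_3/\eps}+\eps)$. Hardy's inequality then gives
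\begin{equation}\label{lay}
\|\mathcal M(u+w_\eps)-\mathcal M(u)\|_{\mathcal Y}=O(\eps^{1/2}),\qquad\sup x_3|w_\eps|\le C\alpha_0+O(\eps),
\end{equation}
where $C$ is independent of $u$ and $q$.

Moreover $w_\eps\to0$ in $C^\infty$ away from the wall, and $w_\eps\,dx\to q\,d\gamma$ as measures. The tangential trace of the potential does not depend on $\eps$, so neither does $w_\eps\cdot n$. Testing $w_\eps$ with gradients and passing to the limit, we find that $w_\eps\cdot n=-\div_\Gamma q$. The functional $\mathcal N$ is affine with respect to perturbations in $B_R$. So \eqref{defN} and \eqref{Tq} give
\begin{equation}\label{layN}
\mathcal N(u+w_\eps)-\mathcal N(u)\to\mathbf T(q).
\end{equation}
Suppose that $u$ and $q$ depend smoothly on finitely many parameters. Then the first estimate in \eqref{lay} and the limit \eqref{layN} may be differentiated with respect to them, and the derivatives of $x_3w_\eps$ with respect to them are bounded.

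\emph{Step 2: the exact solution.} Take the space $\mathcal C$ of the second part of Lemma \ref{Lonto}, for one of the discs of $\Gamma_0$. Its elements have zero flux. So there is a linear map $Q:\mathcal C\to\mathcal V$ with $\div_\Gamma Qg=g\cdot n$. For $(z,g,q')$ near $0$ in $\mathcal X\times\mathcal C\times\mathcal Q$ put
\[
\tilde v=v+g+z+w_\eps[v+g,\,q+Qg+q'],\qquad\Phi_\eps(z,g,q')=\big(\mathcal M(\tilde v),\ \mathcal N(\tilde v)-\mathcal N(v)-\mathbf T(q)\big).
\]
The field $\tilde v$ has the required boundary values, so it suffices to check the hypotheses of Lemma \ref{Lift}. By Step 1 and Hardy's inequality, $\Phi_\eps(0)\to0$ and the second derivatives of $\Phi_\eps$ are bounded. Up to an error that tends to zero in norm, $\Phi_\eps'(0)$ is the sum of
\[
\mathbf A(z,g,q')=\big(\mathcal A(z+g),\ \mathcal N'(v)(z+g)+\mathbf T(Qg+q')\big)
\]
and the operator $z\mapsto(\div(w_\eps\otimes z+z\otimes w_\eps),0)$. By Hardy's inequality and dominated convergence, this last operator tends to zero strongly, and its norm is at most $C\alpha_0+o(1)$. By \eqref{S1}, we can fix $\alpha_0$, and hence $q_0$, \emph{independently of $v$} so that $C\alpha_0\|S_1\|<1$.

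Finally, by \eqref{NF} and \eqref{Tq}, the second component of $\mathbf A$ equals $-\mathcal F'(v)z$ on $\mathcal R_0$. The terms $\mathbf T(q')$ provide all functionals that vanish on $\mathcal R_0$. So $\mathbf A$ is onto by Lemma \ref{Lonto}.
\end{proof}

\section{Existence of self-propelled motions with a given velocity}\label{sec6}

We call $\Gamma$ \emph{flat} if its second fundamental form vanishes identically.

\begin{theorem}\label{main}
Let $\Gamma\subset\partial\Omega$ be nonempty and open, and let $\xi,\omega\in\R^3$. Let $\mathcal U$ be a neighbourhood of $\mathcal S$ and let $\eps>0$.
\begin{enumerate}
\item Assume that $\omega=0$, or that the vectors $\omega\times n(x)$, $x\in\Gamma$, span a plane. This holds for every $\omega$ if the Gaussian curvature does not vanish identically on $\Gamma$. Then \eqref{e1}--\eqref{e4} has a solution $(v,p,v_*)$, smooth up to the boundary, with $\nabla v\in L^2(\Omega)$, $v\in L^{3,\infty}(\Omega)$ and
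\[
\supp v_*\subset\Gamma,\qquad v_*\cdot n=0,\qquad\|\nabla v\|_{L^2(\Omega\setminus\mathcal U)}+\|v\|_{L^{3,\infty}(\Omega\setminus\mathcal U)}<\eps .
\]
\item Assume only that $\Gamma$ is not flat, or that $\omega\cdot\xi\ne0$. Then the same conclusion holds with $\int_\Gamma v_*\cdot n\,d\gamma=0$ in place of $v_*\cdot n=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $\Gamma_0$ and $\mathcal Q$.} We have $e\cdot\mathbf T(q)=\int q\cdot Y_e$, where
\[
Y_e=(\xi+2\omega\times x)\times e=\xi\times e+2(\omega\cdot e)x-2(x\cdot e)\omega,\qquad\curl Y_e=2\,\omega\times e .
\]
By Stokes' theorem, $\mathbf T(n\times\nabla\varphi)=\pm2\int\varphi\,\omega\times n\,d\gamma$. Under the first hypothesis we can therefore choose $\Gamma_0$ and $\mathcal Q$ as in Proposition \ref{Pflux}, with $\div_\Gamma q'=0$ for all $q'\in\mathcal Q$. If the Gaussian curvature is nonzero somewhere on $\Gamma$, then $n(\Gamma)$ has interior points in the unit sphere, and this hypothesis holds.

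Now assume the second hypothesis. The span of the vectors $q\times(\xi+2\omega\times x)$, with $x\in\Gamma$ and $q$ tangent at $x$, equals $\mathbf T(\mathcal V)$ for a suitable finite union $\Gamma_0$ of small discs. We claim that it contains $\omega\times\R^3$. Otherwise there is a vector $e$ with $b=\omega\times e\neq0$ such that $Y_e$ is normal to $\Gamma$ everywhere. Then $n\cdot\curl Y_e=0$, so $b$ is tangent to $\Gamma$, and $Y_e\cdot b=0$ on $\Gamma$. Differentiating this relation in the direction $b$ gives $\omega\cdot e=0$. The relation itself then becomes $\omega\cdot\xi=0$, and $Y_e=(c-2x\cdot e)\omega$ for some constant $c$. At each point of $\Gamma$, either $n$ is parallel to $\omega$ or $2x\cdot e=c$. So $\Gamma$ is flat, which contradicts the hypothesis. Hence $\mathcal Q$ exists in this case too.

\emph{Step 2: a localized control.} We may assume that $\mathcal U$ is the union of $\mathcal S$ and a tubular neighbourhood of $\partial\Omega$. Let $\Gamma_1$ be one of the discs of $\Gamma_0$. Pushing a compact part of $\Gamma_1$ slightly into the body, we obtain a smooth exterior domain $\tilde\Omega\supset\Omega$ and a ball $B\Subset\tilde\Omega\setminus\overline\Omega$.

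The field $V$ solves \eqref{e1}, because $\omega\times V$ is a gradient. We cut off $V$ and its pressure, and obtain a flow $v^0$ in $\tilde\Omega$ that equals $V$ near $\mathcal S$ and vanishes outside a compact subset of $\mathcal U$. In particular $\mathcal F(v^0)=0$. The support of its force and the ball $B$ lie in a connected open set compactly contained in $\mathcal U\cap\tilde\Omega$. We apply Theorem \ref{lions} in $\tilde\Omega$ and restrict the result to $\Omega$. This gives a flow $v^1$ without force such that $\mathcal F(v^1)=0$ and $\|v^1\|_{*,\Omega\setminus\mathcal U}<\frac12\min(\eps,\tau_0(\Omega))$. The trace $v^1_*=v^1-V$ is supported in $\Gamma_1$ and has zero flux.

\emph{Step 3: the normal component and the torque.} Choose $q_1\in\mathcal V$ with $\div_\Gamma q_1=v_*^1\cdot n$. By \eqref{NF} and \eqref{Tq}, $\mathcal N(v^1)+\mathbf T(q_1)$ equals $-\mathcal F(v^1)=0$ on $\mathcal R_0$. So there is $q_2\in\mathcal Q$ such that $q=q_1+q_2$ satisfies $\mathcal N(v^1)+\mathbf T(q)=0$.

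Take a positive integer $L\ge\sup|q|/q_0$. Since $q_0$ does not depend on the flow, we can apply Proposition \ref{Pflux} $L$ times in succession, each time with the flux $q/L$. We keep the total change outside $\mathcal U$ below $\frac12\min(\eps,\tau_0(\Omega))$. The final flow $v$ has no force and satisfies $\mathcal N(v)=0$, so it solves \eqref{e1}--\eqref{e4}. Its control is supported in $\Gamma$, and $v_*\cdot n=-\div_\Gamma q'$ for some $q'\in\mathcal Q$. This function has mean zero, and it vanishes under the first hypothesis.
\end{proof}

\begin{remark}
Theorem \ref{main} shows that the state system of the drag minimization problem in \cite{HST2} has solutions for every target velocity, with controls that lie in both classes considered there, whenever the Gaussian curvature is not identically zero on $\Gamma$. The controls we construct are very large and oscillate rapidly. The proof gives no useful bound on their cost, and says nothing about uniqueness or stability of the flow. We do not know whether the geometric restrictions on $\Gamma$ are necessary. They are used only for the two components of \eqref{e4} orthogonal to $\omega$.
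\end{remark}

\end{document}
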